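\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ba}{\mathbf a}
\newcommand{\TSp}{\mathbf{TSp}_q}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\tr}{tr}

\title[Restriction of total Springer representations]{On the restriction of total Springer representations for classical types in all characteristics}
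\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $W_n$ be the Weyl group of type $BC_n$. Kim computed the restriction to $W_{n-1}$ of the total Springer representations for the symplectic Lie algebra in characteristic 2 and for the exotic nilpotent cone. We extend this to classical groups, their Lie algebras and the duals of these, in any characteristic, and to all the subgroups $W_k\times W_{n-k}$, hence to all maximal parabolic subgroups. The result is a Pieri rule, with coefficients in product form, for Shoji's Green functions attached to symbols of any step $r\geq2$ and any shift. Its proof is combinatorial.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
Let $W_n$ be the Weyl group of type $BC_n$. In \cite[Theorems 7.1 and 12.1]{Kim19}, Kim found the restriction from $W_n$ to $W_{n-1}$ of the total Springer representations for $\operatorname{Lie}Sp_{2n}(\overline{\mathbb F}_2)$ and for the exotic nilpotent cone. Good characteristic had been treated in \cite{Kim18}. The proofs stratify the lines in the kernel of a nilpotent element, so they depend on the geometry of each case. Kim asked whether such a formula exists for every Springer theory of classical type, whether there is a combinatorial proof, and whether the formula extends to the Green functions which Shoji \cite{Sho01,Sho02} attached to symbols \cite[Questions 16.1--16.3]{Kim19}.

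In the first part we study Shoji's Green functions of $W_n$ for symbols of arbitrary step $r\geq 2$ and arbitrary shift. Our main result, Theorem \ref{thm:main}, is a Pieri rule for them. Each nonzero coefficient is a signed power of the parameter times a product of factors of Gaussian binomial type, read off from the symbol. The rule gives the restriction to $W_k\times W_{n-k}$ for every $k$. In particular it determines the whole character, which the restriction to $W_{n-1}$ does not.

In the second part we apply this to geometry. Theorem \ref{thm:geom} covers the groups, Lie algebras and duals of Lie algebras of types $B$, $C$, $D$ in all characteristics, and it separates the local systems on each orbit. In the last part we recover Kim's formulas as the case $k=1$ for limit symbols and give examples. This answers his first two questions, and the third for classical Weyl groups and $r\geq2$. We do not treat the step $r=1$ or the groups $G(e,p,n)$ with $e\geq3$.

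Apart from Kim's papers, the closest result is due to Finkelberg, Ginzburg and Travkin \cite[\S3.3]{FGT}. By counting subspaces they found a Pieri rule for the mirabolic Hall bimodule, which is governed by the limit symbols of \cite{Sho04}; see also \cite{LiuSho}. For limit symbols our rule should therefore be regarded as another form of theirs. For other symbols, entries of the two rows can collide and cross, and new terms appear.

Our tool is a raising operator formula, Proposition \ref{prop:raise}. Such formulas go back to Shoji \cite{Sho01,Sho04}, and were obtained under parity conditions in good characteristic by Waldspurger \cite[\S5.2]{Wal} and La \cite{La}; see also \cite{OS}. We do not claim this idea, and include a proof because we need all symbols. Deriving Pieri rules by straightening raising operator expressions is a classical method, see \cite[Chapter III]{Mac} and \cite{Tam}.

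\section{Definitions and notations}
\subsection{Weyl groups}\label{sec:weyl}
The irreducible characters $\chi_{(\mu;\nu)}$ of $W_n$ are labeled by bipartitions of $n$, with $(n;\emptyset)$ trivial and $(\emptyset;1^n)$ the sign. We identify $\chi_{(\mu;\nu)}$ with the product of Schur functions $s_\mu(X^+)s_\nu(X^-)$, so that induction becomes multiplication \cite[I, Appendix B]{Mac}. Let $E_k^\pm$ be the adjoint of multiplication by $e_k(X^\pm)$ for the usual scalar product $\langle\ ,\ \rangle$, and put $E^\pm=\sum_{k\geq0}E^\pm_k$. For a partition $\kappa$ put $E^\pm_\kappa=\prod_iE^\pm_{\kappa_i}$, and let $(f_\kappa)$ be the basis dual to $(e_\kappa)$. By Frobenius reciprocity,
\begin{equation}\label{eq:res}
\Res^{W_n}_{W_k\times W_{n-k}}\psi=\sum_{|\kappa|+|\kappa'|=k}f_\kappa(X^+)f_{\kappa'}(X^-)\otimes E^+_\kappa E^-_{\kappa'}\psi .
\end{equation}
Setting $X^+=X^-$ in the first factor gives the restriction to the parabolic subgroup $S_k\times W_{n-k}$. The restriction to $W_{n-1}$ is $E_1^++E_1^-$.

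\subsection{Symbols}\label{sec:symbols}
Fix integers $r\geq2$ (the \emph{step}) and $s$ (the \emph{shift}). The \emph{symbol} $\Lambda$ of $(\mu;\nu)$ has the two rows
\[\Lambda^+_i=\mu_i+s-(i-1)r,\qquad \Lambda^-_i=\nu_i-(i-1)r\qquad(i\geq1).\]
Its \emph{rank} is $|\mu|+|\nu|$, and we write $\chi_\Lambda=\chi_{(\mu;\nu)}$. The \emph{sign} of an entry is the label of its row. A \emph{finite symbol} is a pair of finite integer sequences, each decreasing in steps of at least $r$.

Let $S_k(\Lambda)$ be the sum of the $k$ largest entries, counted with multiplicity. Write $\Lambda\leq M$ if $S_k(\Lambda)\leq S_k(M)$ for all $k$, and $\Lambda<M$ if moreover one inequality is strict. Symbols with the same multiset of entries are \emph{similar}. If $\Lambda$ has rank $n$ and $\Lambda_0$ has rank $0$, put
\[\ba(\Lambda)=\sum_{k\geq1}\bigl(n+S_k(\Lambda_0)-S_k(\Lambda)\bigr).\]
In a given rank, $\Lambda<M$ implies $\ba(\Lambda)>\ba(M)$.

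\subsection{Green functions}\label{sec:green}
Put $\langle\psi,\psi'\rangle_t=|W_n|^{-1}\sum_{\sigma\in W_n}\psi(\sigma)\psi'(\sigma)\det(1-t\sigma)$, with the determinant taken in the reflection representation. This form is positive definite for $0\leq t<1$. Hence there is a unique
\[H_\Lambda\in\chi_\Lambda+\sum_{\ba(M)<\ba(\Lambda)}\mathbb Q(t)\chi_M\quad\text{with}\quad\langle H_\Lambda,\chi_M\rangle_t=0\ \text{ whenever }\ba(M)<\ba(\Lambda).\]
Proposition \ref{prop:raise} shows that $H_\Lambda$ and $H_M$ are orthogonal unless $\Lambda$ and $M$ are similar. So $t^{\ba(\Lambda)}H_\Lambda(t^{-1})$ is the Green function produced by the Lusztig--Shoji algorithm as in \cite{Sho01}.

\subsection{Miscellaneous}\label{sec:misc}
We put $u=t^2$, $\varphi_L=\prod_{1\leq i\leq L/2}(1-u^i)$ and $\gb pj=\varphi_{2p}/(\varphi_{2j}\varphi_{2p-2j})$. The last is the Gaussian binomial coefficient in $u$.

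\part{A Pieri rule for Green functions attached to symbols}

\section{Setup}
\subsection{Words}\label{sec:words}
A \emph{word} is a sequence of \emph{single letters} $x^+$, $x^-$ and \emph{double letters} $x^\circ$, where $x\in\bZ$. A single letter is one entry of value $x$. A double letter consists of two entries of value $x$, one of each sign. The \emph{standard word} $w_\Lambda$ of a symbol, finite or not, lists its entries in decreasing order, with equal entries forming a double letter. If $B$ is $x^\circ$ or $x^\tau y^{-\tau}$, the \emph{string} $B^{(p)}$ consists of $p$ copies of $B$, with the values lowered by $0,r,\dots,(p-1)r$.

Let $w$ be a finite word with $m_\pm$ entries of sign $\pm$. Each entry $a$ has a value $x_a$, and we give it a variable $z_a$ and put $D_a=z_a^{-1}$. If $a$ is the $i$-th entry of its sign, its \emph{exponent} $\alpha_a$ is $x_a-s+(i-1)r$ for the sign $+$ and $x_a+(i-1)r$ for the sign $-$. Write $a\prec b$ if $a$ and $b$ have opposite signs and $a$ lies in an earlier letter.

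Let $J(f)=\Alt(z^\rho f)/\Alt(z^\rho)$ be the Weyl symmetrizer of $K=GL_{m_+}\times GL_{m_-}$. Through their exponents, finite symbols with rows of lengths $m_\pm$ label the irreducible characters of $K$. For a Laurent polynomial $f$ define
\[P(f\cdot w)=(1-u)^{\#\{\text{double letters}\}}\,J\Bigl(fz^\alpha\prod_{a\prec b}(1-tz_b/z_a)\Bigr).\]
We write $\equiv$ between linear combinations of such expressions, all with the same $m_\pm$, that have the same image under $P$. We omit $w$ when it is clear. If $a$ is a single letter, multiplying by $D_a$ amounts to lowering its value by one.

\begin{lem}\label{lem:local}
A relation $\equiv$ remains true if fixed words are attached on the left and on the right, and if it is then multiplied by a Laurent polynomial in their variables.
\end{lem}
\begin{proof}
If $J'$ is the symmetrizer of the middle word, then $J=J\circ J'$. The product of the new factors is symmetric in the middle variables of each sign, and the middle exponents change by a constant for each sign.
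\end{proof}
We use this lemma without further mention.

\subsection{Links, runs and pieces}\label{sec:runs}
A word is \emph{tight} if it consists of single letters of alternating signs and the values of each sign decrease in steps of exactly $r$. Now consider a standard word. A \emph{link} is a pair of entries whose values differ by less than $r$. It is either a double letter or a pair of adjacent single letters of opposite signs.
\begin{itemize}
\item A \emph{double run} is a maximal subword $(y^\circ)^{(p)}$.
\item A \emph{single piece} is a maximal subword of single letters in which consecutive letters are linked. It may have only one letter.
\item A \emph{single run} is a maximal tight subword, with at least two letters, of a single piece. Its letters other than the first and the last are \emph{interior}.
\end{itemize}
Each link lies in exactly one run, and consecutive runs in a single piece share an end letter. Single pieces and double runs are called \emph{pieces}, and they partition the word. Two pieces are at distance at least $r$, and two double runs at distance at least $r+1$. The standard word of an infinite symbol ends with an infinite run, whose exponents are zero.

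A single run is \emph{special} if it begins with $(y+1)^+y^-$ for some $y$. It then begins its piece: a preceding linked letter could only be $(y+r)^-$, which would extend the run.

\section{Green functions and raising operators}
Let $\Xi=\prod(1-tz_a/z_b)$, the product over all ordered pairs of entries of opposite signs. We have
\begin{equation}\label{eq:hat}
\widehat H(w):=P(w)/\Xi=J\Bigl(z^\alpha\prod_{a\prec b}\frac1{1-tz_a/z_b}\prod_{\{a,b\}\text{ double}}\ \sum_{k\in\bZ}t^{|k|}(z_a/z_b)^k\Bigr).
\end{equation}

\begin{lem}\label{lem:tri}
Let $\Lambda$ be a finite symbol.
\begin{enumerate}
\item[(a)] $\widehat H(w_\Lambda)$ is the character $\Lambda$ plus a series in the characters $M>\Lambda$ with coefficients in $\bZ[t]$.
\item[(b)] Every constituent $M$ of $P(w_\Lambda)$ satisfies $M\leq\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Take a term $t^dz^{\alpha+\gamma}$ of the product in \eqref{eq:hat}. If the two entries of each double letter are suitably ordered, $\gamma$ is a sum of $d$ positive roots of $GL_{m_++m_-}$. So its partial sums are nonnegative and add up to at least $d$. Sorting $\alpha+\gamma+\rho$ within each row can only increase sums of initial segments. Hence $J(z^{\alpha+\gamma})=\pm M$ implies $S_k(M)\geq S_k(\Lambda)+\gamma_1+\dots+\gamma_k$.

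(b) For a set $A$ of entries put
\[g(A)=\#\{a\prec b\mid a\notin A,\ b\in A\},\qquad \Psi(A)=\sum_{a\in A}(\alpha_a+\rho_a)+g(A).\]
Every monomial of $z^{\alpha+\rho}\prod_{a\prec b}(1-tz_b/z_a)$ has degree at most $\Psi(A)$ in the variables of $A$. Fix $k_+$ and $k_-$ with sum $k$. We claim that among the sets with $k_\pm$ entries of sign $\pm$, the maximum of $\Psi$ is attained at the set $A_0$ formed by the first entries of each row.

Let $a\notin A$ and $b\in A$ be consecutive in one row, with $x_a-x_b=r+j$. Replacing $b$ by $a$ increases the sum in $\Psi$ by $j+1$. It decreases $g$ by the number of entries $c$ of the other sign such that either $c\notin A$ and $x_b<x_c\leq x_a$, or $c\in A$ and $x_b\leq x_c<x_a$. This number is at most $2+\lfloor j/r\rfloor$. So $\Psi$ does not decrease, unless $j=0$, $a$ lies in a double letter disjoint from $A$, and $b$ lies in one contained in $A$. In that case we exchange the two double letters, which leaves $\Psi$ unchanged. This proves the claim.

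It follows that the first $k_+$ and $k_-$ entries of the rows of $M$ have sum at most $\sum_{A_0}x_a+g(A_0)$. It remains to bound this by $S_k(\Lambda)$. As $A_0$ is an initial segment of each row, the entry $a$ has the same sign $\tau$ in all pairs counted by $g(A_0)$. Let $a_1>a_2>\cdots$ be the values of sign $\tau$ outside $A_0$, and $b_1<b_2<\cdots$ those of sign $-\tau$ inside $A_0$. Then $g(A_0)$ is the size of the Young diagram $\{(i,j)\mid a_i>b_j\}$. Its hook at $(i,i)$ has at most $1+2(a_i-b_i-1)/r\leq a_i-b_i$ boxes. Exchanging $b_i$ for $a_i$ for every diagonal box therefore gives $k$ entries with sum at least $\sum_{A_0}x_a+g(A_0)$.
\end{proof}

Let $\pol$ be the linear map sending the irreducible polynomial character of $K$ with highest weight $(\mu;\nu)$ to $\chi_{(\mu;\nu)}$, and the other irreducible characters to $0$. For any integer vector $\gamma$, $\pol J(z^\gamma)$ is the product of the two Jacobi--Trudi determinants $\det(h_{\gamma^\pm_i-i+j}(X^\pm))$. The operator $E^\pm$ is the ring homomorphism sending $h_j(X^\pm)$ to $h_j(X^\pm)+h_{j-1}(X^\pm)$ and fixing $h_j(X^\mp)$. Thus
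\begin{equation}\label{eq:perp}
E^\pm\pol(F)=\pol\Bigl(F\prod_{a\text{ of sign }\pm}(1+D_a)\Bigr).
\end{equation}
A \emph{truncation} of a symbol $\Lambda$ is a finite initial subword of $w_\Lambda$ containing all entries of nonzero exponent.

\begin{prop}\label{prop:raise}
For every truncation $w$ of $\Lambda$ we have $H_\Lambda=\pol\widehat H(w)$. Moreover $H_\Lambda\in\chi_\Lambda+\sum_{M>\Lambda}\bZ[t]\chi_M$, and $\langle H_\Lambda,\chi_M\rangle_t=0$ unless $M\leq\Lambda$.
\end{prop}
\begin{proof}
Let $n$ be the rank of $\Lambda$ and put $H=\pol\widehat H(w)$. A Jacobi--Trudi determinant vanishes if its last index is negative, and a last index $0$ can be dropped. So by \eqref{eq:hat}, $H$ does not depend on the truncation. It suffices to prove the last two assertions for $H$. The first is Lemma \ref{lem:tri}(a). For the second, fix $d$, work modulo $t^d$, and take $w$ long compared with $n+d$.

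A constituent $M$ of $P(w)$ comes from some $J(z^\beta)$ with $\sum|\beta_a|\leq n+2d$, and straightening does not increase this norm. So the positive exponents of $M$ lie near the start of the rows and the negative ones near the end. The exponents add up to $n$. If one were negative, we would get $S_k(M)>S_k(\Lambda)$ for $k$ near the middle of the word, against Lemma \ref{lem:tri}(b). Hence $P(w)$ is, modulo $t^d$, a combination $Q$ of polynomial characters $M\leq\Lambda$.

By Cauchy's identity for $\Xi^{-1}$, we have modulo $t^d$
\[\langle H,\psi\rangle=\sum_{\kappa,\kappa'}t^{|\kappa|+|\kappa'|}\langle Q\chi_{(\kappa;\kappa')},\psi\chi_{(\kappa';\kappa)}\rangle .\]
We compute the right side in the orthogonal basis of monomials in the generators $p_j(X^+)\pm p_j(X^-)$. These correspond to positive and negative $j$-cycles, and the exchange of $X^+$ and $X^-$ acts on them by $\pm1$. If $Q$ and $\psi$ are replaced by two such monomials, the sum vanishes unless they are equal. In that case it is $\langle\psi,\psi\rangle$ times a product over all generators, where a generator occurring $m$ times in $\psi$ contributes $\sum_i\binom{m+i}i(\pm t^j)^i=(1\mp t^j)^{-m-1}$. Therefore
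\[H(\sigma)\det(1-t\sigma)=Q(\sigma)\prod_{j\geq1}(1-t^{2j})^{-1}\pmod{t^d}\]
for $\sigma\in W_n$. So $\langle H,\chi_M\rangle_t$ is divisible by $t^d$ unless $M\leq\Lambda$, and $d$ is arbitrary.
\end{proof}

\section{Relations among words}
For $p\geq1$ put $U_p(y)=(y^-(y-1)^+)^{(p)}+t^p(y^+(y-1)^-)^{(p)}$, and let $U_0$ be the empty word.

\begin{lem}\label{lem:string}
Let $p\geq1$ and let $\tau$ be a sign. With $D_1,\dots,D_p$ attached to the entries of sign $+$,
\begin{align}
y^\tau(y-r+1)^\tau&\equiv0,\label{eq:zero}\\
(y^\tau y^{-\tau})^{(p)}&\equiv(y^\circ)^{(p)}-t^p\bigl((y+1)^{-\tau}(y-1)^\tau\bigr)^{(p)},\label{eq:flat}\\
(y^+(y+1)^-)^{(p)}(y-pr)^+&\equiv U_p(y+1)\,(y-pr)^+,\label{eq:inv}\\
D_1\cdots D_p\cdot(y^\circ)^{(p)}&\equiv U_p(y),\label{eq:U}\\
(y+r-1)^+(y^\circ)^{(p)}&\equiv t^p\,(y+r-1)^+\bigl((y+1)^-(y-1)^+\bigr)^{(p)}.\label{eq:push}
\end{align}
\end{lem}
\begin{proof}
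In \eqref{eq:zero} the weight $\alpha+\rho$ is singular. For a string, write $z_i$ and $z_i'$ for the variables of signs $\tau$ and $-\tau$, and put $\eta=\prod_iz_i'/z_i$. We claim that
\[P\bigl((x^\tau y^{-\tau})^{(p)}\bigr)=\varphi_{2p-2}(1-t^p\eta)z^\alpha,\qquad P\bigl((y^\circ)^{(p)}\bigr)=\varphi_{2p}z^\alpha .\]
As $z^\alpha$ is symmetric, we may take $\alpha=0$ and append one letter at a time. For $GL_p$ we have
\[J\bigl(z_p^k\,e_j(z_1^{-1},\dots,z_{p-1}^{-1})\bigr)=(-1)^j\delta_{jk}\quad(0\leq j,k<p),\qquad J(z_p^p)=(-1)^{p-1}z_1\cdots z_p .\]
So appending the letter of $z_p'$ multiplies the constant $\varphi_{2p-2}$ by $J(\prod_{i\leq p}(1-tz'_p/z_i))=1-t^p\eta$. Appending next the letter of $z_{p+1}$ turns $1-t^p\eta$ into $J((1-t^p\eta)\prod_{i\leq p}(1-tz_{p+1}/z_i'))=1-u^p$. Appending a $p$-th double letter gives the factor
\[(1-u)J\Bigl(\prod_{i<p}(1-tz_p'/z_i)(1-tz_p/z_i')\Bigr)=(1-u)\sum_{j<p}u^j=1-u^p.\]
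This proves the claim. Consequently
\[P\Bigl((x^\tau y^{-\tau})^{(p)}+t^p\bigl((y+1)^{-\tau}(x-1)^\tau\bigr)^{(p)}\Bigr)=\varphi_{2p}z^\alpha,\]
where $\alpha$ belongs to the first word. This gives \eqref{eq:flat} and \eqref{eq:U}. It also gives $(y^+(y+1)^-)^{(p)}+t^p((y+2)^-(y-1)^+)^{(p)}\equiv U_p(y+1)$, and then \eqref{eq:inv} follows from \eqref{eq:zero}. Finally \eqref{eq:push} follows from \eqref{eq:flat} and \eqref{eq:zero}.
\end{proof}

Call a subword $(y^\tau y^{-\tau})^{(p)}$ \emph{anchored} if it is immediately preceded by $(y+r)^{-\tau}$ or followed by $(y-pr)^\tau$. By \eqref{eq:zero} and \eqref{eq:flat}, an anchored string may be replaced by $(y^\circ)^{(p)}$.

\begin{lem}\label{lem:hop}
\textup{(a)} Number the letters of a tight word consecutively. Let $A$ be a set of letters, no two adjacent, containing neither the first nor the last. Then $\prod_{a\in A}t^aD_a$ depends, up to $\equiv$, only on $\#A$. The same holds for $\prod_{a\in A}(t^aD_a)^{-1}$.

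\textup{(b)} On $(y^\circ)^{(2)}$, the entries of sign $+$ satisfy $D_1\equiv uD_2$.
\end{lem}
\begin{proof}
(a) The elements of $A$ can be moved to the right one step at a time. So it suffices to prove $D_2\equiv tD_3$ and $z_3\equiv tz_2$ for a word of four letters. There $(1-tz_2/z_3)\prod_{a\prec b}(1-tz_b/z_a)$ is a symmetric polynomial in the $z_a^{\pm1}$ times $1-tz_3/z_2$, and $z^\rho=z_1z_2$. So we must check that $\Alt$ kills $z_1-tz_1z_3/z_2$ and $z_1z_2z_3-tz_1z_3^2$. Each monomial here is fixed by $(1\,3)$ or by $(2\,4)$.

(b) Antisymmetrizing $(z_1-tz_2')(z_1'-tz_2)$ in $z'$ gives $(z_1'-z_2')(z_1-uz_2)$. The product of this with $D_1-uD_2$ is symmetric in $z$.
\end{proof}

We record how this is used. If $\prod_{k\in A}u^kD_k$ depends only on $\#A$ for $A\subset\{1,\dots,m\}$, then counting inversions gives
\begin{equation}\label{eq:sort}
e_h(D_1,\dots,D_m)\equiv\gb mh D_{m-h+1}\cdots D_m .
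\end{equation}
The analogous hypothesis for the inverses gives $e_h(D_1^{-1},\dots,D_m^{-1})\equiv\gb mh D_1^{-1}\cdots D_h^{-1}$.

\begin{lem}\label{lem:chain}
Consider a word $x_1^+y_1^-x_2^+\cdots y_{p-1}^-x_p^+$ with $x_k-x_{k+1}=r$ and arbitrary $y_k$. Write $D_k$ and $C_k$ for the inverse variables of $x_k^+$ and $y_k^-$. Then $\prod_{k=1}^p(1+D_k)\equiv\sum_{l=0}^pA_l$, where
\[A_l=\epsilon_l\prod_{1\leq k<l}(1+tC_k)\prod_{l<k<p}(1+tC_k^{-1})\ D_{l+1}\cdots D_p,\]
with $\epsilon_0=\epsilon_p=1$ and $\epsilon_l=1-u$ otherwise.
\end{lem}
\begin{proof}
Put $g_i(z)=\prod_{k<i}(1-tC_kz)\prod_{k\geq i}(z-tC_k^{-1})$ and $h_i=g_i/z$. We antisymmetrize only in the variables of sign $+$. Up to a common factor, a squarefree monomial in the $D_i$ then gives $g_1\wedge\dots\wedge g_p$, with $g_i$ replaced by $h_i$ whenever $D_i$ occurs. We have
\[v_i:=h_i-tC_ig_i=g_{i+1}-tC_i^{-1}h_{i+1}.\]
Define $G_1=G_1'=1$ and
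\[G_{i+1}=(1+tC_i)G_i\wedge g_i,\qquad G'_{i+1}=(1-u)G_i\wedge g_i+(1+tC_i^{-1})G_i'\wedge h_i .\]
Then $\sum_lA_l$ corresponds to $G_p\wedge g_p+G_p'\wedge h_p$. We prove by induction on $i$ that
\[(g_1+h_1)\wedge\dots\wedge(g_i+h_i)=G_i\wedge g_i+G'_i\wedge h_i,\qquad(G_i'-G_i)\wedge g_i\wedge h_i=0 .\]
Both are clear for $i=1$. Assume them for $i$ and put $Z=G_i'\wedge h_i-tC_iG_i\wedge g_i$. Then $Z\wedge v_i=tC_i(G'_i-G_i)\wedge g_i\wedge h_i=0$. The two sides of the first equation for $i+1$ differ by $Z\wedge(g_{i+1}-tC_i^{-1}h_{i+1})=Z\wedge v_i$. The second follows from $G'_{i+1}-G_{i+1}=(1+tC_i^{-1})Z$ and $g_{i+1}\wedge h_{i+1}=v_i\wedge h_{i+1}$.
\end{proof}

\section{Calculation}\label{sec:calc}
Let $\mathcal D$ be the product of $1+D_a$ over the entries of sign $+$. By \eqref{eq:perp} we must expand $\mathcal D\cdot w_\Lambda$ in standard words, for a finite symbol $\Lambda$. We treat each piece separately and then join the results. For an integer function $\delta$ on the entries, let $\mov(\delta)$ be the number of entries of sign $-$ on which $\delta\neq0$. The \emph{type} of a link is the pair $(\delta_+,\delta_-)$ of values of $\delta$ on its entries of signs $+$ and $-$. Its \emph{level} is $\delta_++\delta_-$.

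\begin{defn}\label{def:adm}
A function $\delta$ on a single piece is \emph{admissible} if
\begin{enumerate}
\item $\delta\in\{0,1\}$ on the letters of sign $+$,
\item $\delta=0$ on the letters of sign $-$ that are not interior to a run, and
\item in each run, the levels read from left to right are $i$ zeros followed by $j$ ones, for some $i,j\geq0$.
\end{enumerate}
\end{defn}

\subsection{A single piece}
Let $w$ be a single piece. Write $w-\delta$ for the word with the same sequence of signs and with values $x_a-\delta_a$.

\begin{prop}\label{prop:piece}
We have $\mathcal D\cdot w\equiv\sum_{\delta\ \mathrm{admissible}}t^{\mov(\delta)}\prod_{\mathrm{runs}}\dfrac{\varphi_{i+j}}{\varphi_i\varphi_j}\ (w-\delta)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:chain} to every maximal subword of the form considered there. We get a sum over functions $\delta$ from the $+$ letters to $\{0,1\}$. The summand is $\prod D_a^{\delta_a}$ times one factor for each interior $-$ letter. This factor is $1+tC$, $1-u$, $1+tC^{-1}$ or $0$, according as the two neighbors have $\delta$ equal to $(0,0)$, $(0,1)$, $(1,1)$ or $(1,0)$.

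Fix $\delta$ on the $+$ letters that are not interior. The remaining sum is a product over the runs, and we transform each factor by relations that change only interior letters. So consider one run with $p$ letters of sign $+$, and use the notation of Lemma \ref{lem:chain} from its first to its last $+$ letter. Its factor is the sum of the $A_l$ compatible with the fixed values. Note that an admissible $\delta$ is weakly increasing on the letters of each sign in a run. If both ends have sign $+$, with values $1$ and $0$ in this order, both sides are empty. Three cases remain.

\emph{Case 1: the last letter has sign $+$ and $\delta=0$.} By Lemma \ref{lem:hop} and \eqref{eq:sort}, the factor is
\[A_p\equiv\sum_ht^h\gb{p-1}hC_{p-h}\cdots C_{p-1}.\]
These terms are the admissible functions, with $j=2h$ and $\lfloor(i+j)/2\rfloor=p-1$, and the weights agree.

\emph{Case 2: the first letter has sign $+$ and $\delta=1$.} In the same way the factor is
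\[A_0\equiv\sum_ht^h\gb{p-1}hC_1^{-1}\cdots C_h^{-1}D_1\cdots D_p ,\]
and now $i=2h$.

\emph{Case 3: neither holds.} An admissible $\delta$ is then $\geq0$ on the first $-$ letter and $\leq0$ on the last, so it vanishes on all of them. The factor $\Sigma$ is the sum of the $A_l$ with $0<l<p$, together with $A_0$ if the run begins with $-$, and $A_p$ if it ends with $-$. Apply Lemma \ref{lem:hop}(a) on each side of the $-$ letter that follows the $l$-th $+$ letter (the first letter, if $l=0$). It replaces $C_k$ by $tD_{k+1}$ for $k<l$, and $C_k^{-1}$ by $tD_k^{-1}$ for $k>l$. Thus $A_p\equiv\prod_{k=2}^p(1+uD_k)$, and for $l<p$
\[A_l\equiv\epsilon_l\prod_{k=2}^l(1+uD_k)\prod_{k=l+1}^{p-1}(u+D_k)\ D_p .\]
If the run begins with $+$ then $D_1$ does not occur, and if it ends with $+$ then $D_p$ divides every term. So by Lemma \ref{lem:hop}(a), $\Sigma$ is determined by its image under $D_k\mapsto u^{-k}X$. Put $\Phi_l=\prod_{1\leq k\leq p,\,k\neq l}(1+u^{-k}X)$. The images of $A_0$, of $A_l$ for $0<l<p$, and of $A_p$ are $u^{-1}X\Phi_1$, $\Phi_l-\Phi_{l+1}$ and $\Phi_p$. The sum telescopes:
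\[\begin{array}{c|c|c}
\text{first and last sign}&\text{image of }\Sigma&\Sigma\equiv\\\hline
-,-&(1+u^{-1}X)\Phi_1&\prod_{k=1}^p(1+D_k)\\
+,-&\Phi_1&\prod_{k=2}^p(1+D_k)\\
-,+&u^{-p}X\Phi_p&D_p\prod_{k=1}^{p-1}(1+D_k)\\
+,+&\Phi_1-\Phi_p&(1-u^{p-1})D_p\prod_{k=2}^{p-1}(1+D_k)
\end{array}\]
Now apply \eqref{eq:sort}. If $h$ interior letters are lowered, then $j=2h$ in the first two rows and $j=2h+1$ in the last two. In each row the coefficient is $\varphi_{i+j}/(\varphi_i\varphi_j)$.
\end{proof}

\subsection{Reordering a single piece}\label{sec:reorder}
Let $\delta$ be admissible. As $\delta_a-\delta_{a+2}$ is a difference of consecutive levels, it is at most $1$, and at most $0$ when $x_a-x_{a+2}=r$. So the entries of $w-\delta$ form a finite symbol. But the word need not be standard: a link may become \emph{inverted} (increasing values) or \emph{flat} (equal values).

\emph{Inverted links.} These can only come from links $(y+1)^+y^-$ of type $(1,-1)$. The run is then in Case 2 and is special, and $w-\delta$ begins with $(y^+(y+1)^-)^{(h)}(y-hr)^+$ for some $y$ and $h\geq1$. By \eqref{eq:inv} we replace the string by
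\[((y+1)^-y^+)^{(h)}+t^h((y+1)^+y^-)^{(h)}.\]
The first term has the same entries as before and no inverted link. The second is $w-\delta'$, where $\delta'$ is $0$ on the first $2h$ letters and equals $\delta$ elsewhere. This $\delta'$ is admissible, and has $i=2h-1$ and $j\geq1$ on the special run. Every such $\delta'$ arises exactly once, so the factor of the special run in its weight becomes
\begin{equation}\label{eq:merge}
\frac{\varphi_{i+j}}{\varphi_i\varphi_j}+u^h\frac{\varphi_{i+j}}{\varphi_{i+1}\varphi_{j-1}}=\frac{\varphi_{i+j+1}}{\varphi_{i+1}\varphi_j}.
\end{equation}
The right side is also the correct factor, namely $1$, when $j=0$.

\emph{Flat links.} These form maximal strings $(x^\tau x^{-\tau})^{(m)}$. We show that each is anchored, with one exception. By maximality no anchor lies in a flat link, so the anchored strings can all be turned into double letters at once.

If $\tau=-$, the links have type $(0,1)$. The first $-$ letter of the string is then interior and is preceded by $(x+r)^+$, an anchor.

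If $\tau=+$, a flat link of value $y$ comes from $(y+1)^+y^-$ of type $(1,0)$ or from $(y+1)^+(y-1)^-$ of type $(1,-1)$. Suppose the last link of the string does not end the piece. Then its $-$ letter is interior: in the first case because the next letter has value at most $y+1-r$ and more than $y-r$, and in the second by Definition \ref{def:adm}(2). By Definition \ref{def:adm}(3) the next letter has $\delta=1$, so it is an anchor.

Suppose instead that the string ends the piece. Its last link has type $(1,0)$. So do the others, since type $(1,-1)$ followed by type $(1,0)$ would put two $-$ entries of $w$ at distance $r-1$. Hence the string lies in the last run. If it is preceded in that run by a $-$ letter with $\delta=0$, it is anchored. Otherwise the run is in Case 2, so it is special and is the whole piece:
\[w=((y+1)^+y^-)^{(p)},\quad\text{and $\delta$ has weight }t^h\gb{p-1}h\text{ with }0\leq h<p .\]
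Here \eqref{eq:flat} gives the standard word and also the term
\begin{equation}\label{eq:flip}
-t^p\gb{p-1}h\ ((y+1)^-y^+)^{(h)}\,((y'+1)^-(y'-1)^+)^{(p-h)},\qquad y'=y-hr .
\end{equation}
This word is standard if $r>2$. If $r=2$, its flat links form a string anchored by $(y'+1)^-$, which we turn into double letters.

\subsection{A double run}
Lemma \ref{lem:hop}(b), \eqref{eq:sort} and \eqref{eq:U} give
\begin{equation}\label{eq:double}
\mathcal D\cdot(y^\circ)^{(p)}\equiv\sum_{i+j=p}\gb pj\,(y^\circ)^{(i)}\,U_j(y-ir).
\end{equation}

\subsection{Joining the pieces}\label{sec:join}
Let a piece have largest value $c$ and smallest value $b$. Each word in its expansion is the standard word of a finite symbol with values in $[b-1,c]$, and $b-1$ occurs only in a single letter. For a single piece we have two further properties:
\begin{itemize}
\item $c$ does not occur in a double letter;
\item if $b-1$ occurs, it has sign $+$, and all entries of sign $-$ are at least $b+1$.
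\end{itemize}
Indeed, a raised $-$ letter follows a lowered $+$ letter, and a lowered $-$ letter lies between two unchanged $+$ letters.

Concatenate one word from the expansion of each piece. Consecutive words are at distance at least $r-1$. Equality occurs only between two single letters, or between a final letter $(y+r-1)^+$ coming from a single piece and a string $(y^\circ)^{(i)}$, $i\geq1$, coming from \eqref{eq:double}.

In the second situation we apply \eqref{eq:push}, and attach the new string $((y+1)^-(y-1)^+)^{(i)}$ to the word on its left. By the second property above, the enlarged word still has the entries of a finite symbol. If $r=2$ it contains the string $((y+1)^+(y+1)^-)^{(i)}$, which is anchored by the last letter and is turned into double letters.

Now every term is a concatenation of standard words at distance at least $r-1$, with equality only between two single letters. If two such letters have the same sign, the entries do not form a symbol, and the term vanishes by \eqref{eq:zero}. Otherwise the term is the standard word of a finite symbol.

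\section{Main theorem}
We collect the results of Section \ref{sec:calc}. See \ref{sec:weyl} for $E^\pm_k$, \ref{sec:misc} for $\varphi_L$, \ref{sec:runs} for pieces and special runs, and the start of Section \ref{sec:calc} for types, $\mov$ and admissibility.

Let $\Lambda$ and $M$ be symbols. Define $\delta$ on the entries of $\Lambda$ by $\delta(\Lambda^\pm_i)=\Lambda^\pm_i-M^\pm_i$. We put $c^+_{\Lambda M}=0$ unless $\delta$ vanishes on the infinite run and every piece of $\Lambda$ is in one of the following cases.
\begin{enumerate}
\item[(I)] The piece is single and $\delta$ is admissible on it. Its weight is the product of $\varphi_{i+j}/(\varphi_i\varphi_j)$ over its runs, where $i$ is replaced by $i+1$ if the run is special and $i$ is odd.
\item[(II)] The piece is $((y+1)^+y^-)^{(p)}$. We have $\delta=-1$ on its $-$ letters, $\delta=1$ on the first $h$ of its $+$ letters and $\delta=2$ on the others, where $0\leq h<p$. Its weight is $-\gb{p-1}h$.
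\item[(III)] The piece is $(y^\circ)^{(i+j)}$. Its first $i$ letters have type $(1,-1)$ if $y+r-1$ is an entry of $M^+$, and type $(0,0)$ otherwise. Its last $j$ letters all have type $(1,0)$ or all have type $(0,1)$. Its weight is $\gb{i+j}j$.
\end{enumerate}
The infinite run contributes the factor $1$. When these conditions hold, we put
\[c^+_{\Lambda M}=t^{\mov(\delta)}\prod_{\text{pieces}}(\text{weight}).\]
We define $c^-_{\Lambda M}$ by exchanging the roles of the two signs throughout, including in the definitions of special runs, types, $\mov$ and admissibility.

\begin{thm}[Main theorem for symbols]\label{thm:main}
Let $r\geq2$ and $s\in\bZ$. For every symbol $\Lambda$ of rank $n$ and every $0\leq k\leq n$,
\[E^\pm_kH_\Lambda=\sum_{M\text{ of rank }n-k}c^\pm_{\Lambda M}H_M .\]
\end{thm}
\begin{proof}
Sections 3--5 are symmetric in the two signs, so it suffices to treat $E^+$. Take a truncation $w$ of $\Lambda$ containing at least two links of the infinite run. Section \ref{sec:calc} expands $\mathcal D\cdot w$ in the standard words of the finite symbols $M$ described by (I)--(III). Case (I) is Proposition \ref{prop:piece} with \eqref{eq:merge}, case (II) is \eqref{eq:flip}, and case (III) is \eqref{eq:double} with \ref{sec:join}. Divide by $\Xi$ and apply $\pol$. By \eqref{eq:perp} and Proposition \ref{prop:raise}, the left side becomes $E^+H_\Lambda$.

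Suppose $\pol\widehat H(w_M)\neq0$. By Lemma \ref{lem:tri}(a) there is a polynomial character $M'\geq M$ with the same sum of entries. So the smallest entry of $M$, and the sum of its two smallest entries, are at least those of $M'$, hence at least those of $w$. By the second inequality the last link has level $0$. Thus the links of the last run all have type $(0,0)$ or all have type $(1,-1)$. The latter would lower a smallest entry of $w$, against the first inequality.

So only the terms with $\delta=0$ on the last run survive. For these, $w_M$ is a truncation of a symbol, and Proposition \ref{prop:raise} applies. Taking homogeneous components finishes the proof.
\end{proof}

Together with \eqref{eq:res} this gives all restrictions.

\begin{cor}\label{cor:res}
The coefficient of $f_\kappa(X^+)f_{\kappa'}(X^-)\otimes H_M$ in $\Res^{W_n}_{W_k\times W_{n-k}}H_\Lambda$ is
\[\sum\ \prod_{i=1}^{l}c^+_{\Lambda^{i-1}\Lambda^{i}}\prod_{i=l+1}^{l+l'}c^-_{\Lambda^{i-1}\Lambda^{i}} .\]
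Here $l,l'$ are the lengths of $\kappa,\kappa'$, and the sum is over all sequences of symbols $\Lambda=\Lambda^0,\dots,\Lambda^{l+l'}=M$ whose ranks drop by $\kappa_1,\dots,\kappa_l,\kappa'_1,\dots,\kappa'_{l'}$. For $k=n$ this is a formula for $H_\Lambda$ itself.
\end{cor}

\part{Total Springer representations for classical types}

\section{Setup}
Let $G$ be $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$, split over $\mathbb F_q$, with Frobenius map $F$, Weyl group $W$ and flag variety $\cB$. Let $\cN$ be its unipotent variety or, for $q$ even, also the nilpotent cone of $\fg$ or of $\fg^*$. For $q$ odd these three varieties are equivariantly isomorphic. As in \cite[2.3]{Xue}, we pass to the adjoint group for $\fg$ and to the simply connected group for $\fg^*$.

Let $\pi:\widetilde\cN\to\cN$ be the Springer map, with fibers $\cB_x$. Following \cite{Kim19}, for $x\in\cN^F$ we put
\[\TSp(x)(\sigma)=\sum_i(-1)^i\tr(\sigma F^*,H^i(\cB_x,\Ql))\qquad(\sigma\in W),\]
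where $W$ acts trivially on $H^0$. No purity of $\cB_x$ is assumed or claimed.

We use the following description of the Springer correspondence, from \cite{Lus84} for $q$ odd, \cite{LS} for groups with $q$ even, and \cite{Xue} for $\fg$ and $\fg^*$. The $W$-action comes from a small map extending $\pi$, which is a $W$-covering over the regular semisimple set. We have
\[\pi_*\Ql=\bigoplus_{\chi\in\operatorname{Irr}W}\chi\otimes IC(\overline\cO_\chi,\cL_\chi)[-2d_\chi],\qquad 2d_\chi=\operatorname{codim}_\cN\cO_\chi .\]
The pairs $(\cO_\chi,\cL_\chi)$ of an orbit and an irreducible equivariant local system are distinct, and include those with trivial local system. For $\fg$ and $\fg^*$ with $q$ even, they are all the pairs. Two characters have the same orbit exactly when their symbols are similar, for the following $(r,s)$.
\[\begin{array}{c|ccc}
&C_n&B_n&D_n\\\hline
q\text{ odd}&(2,1)&(2,2)&(2,0)\\
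q\text{ even},\ G&(4,2)&(4,2)&(4,0)\\
q\text{ even},\ \fg&(2N,N)&(N+2,2)&(N,0)\\
q\text{ even},\ \fg^*&(N+1,1)&(N,N)&(N,0)
\end{array}\]
In type $D$, the characters are the restrictions of the $\chi_{(\mu;\nu)}$. The exception is that $\chi_{(\mu;\mu)}$ splits into $\chi'_\mu$ and $\chi''_\mu$, which belong to two different orbits.

In \cite{Xue} one has $N=n+1$. Any $N>n$ gives the same similarity classes, because entries whose rank $0$ values differ by at least $N$ cannot meet or cross. So one pair $(r,s)$ serves for all ranks up to $n$.

\section{Total Springer representations and Green functions}
The next two lemmas are the usual input of the Lusztig--Shoji algorithm. Let $X_\chi(x)=\langle\TSp(x),\chi\rangle$. Let $Y_\chi$ be the function equal to $X_\chi$ on $\cO_\chi^F$ and to $0$ elsewhere. It is a trace function of $\cL_\chi$, so the $Y_\chi$ are linearly independent. If $x\in\cO_\chi^F$ and $F$ fixes every component of $\cB_x$, then $Y_\chi(x)=q^{d_\chi}\operatorname{rank}\cL_\chi$.

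\begin{lem}\label{lem:T}
There are unique class functions $T_\chi$ on $W$ with $\TSp(x)=\sum_\chi Y_\chi(x)T_\chi$ for all $x\in\cN^F$. We have $T_\chi\in\chi+\sum_{d_{\chi'}<d_\chi}\Ql\chi'$, and $\langle T_\chi,\chi'\rangle_{1/q}=0$ whenever $d_{\chi'}<d_\chi$.
\end{lem}
\begin{proof}
We need two facts: each $X_\chi$ is a linear combination of the $Y_{\chi'}$, and
\begin{equation}\label{eq:orth}
\sum_{x\in\cN^F}\TSp(x)(\sigma)\,\TSp(x)(\sigma')=\frac{|G^F|\cdot\#\{v\in W\mid\sigma v=v\sigma'\}}{q^n\det(1-q^{-1}\sigma)} .
\end{equation}
For classical groups, in any characteristic, both are in \cite[24.2--24.4]{Lus86}. For $\fg$ and $\fg^*$ with $q$ even, the first holds because the $Y_\chi$ form a basis of the $G^F$-invariant functions. We recall the standard proof of the second.

The left side of \eqref{eq:orth} is a trace on $H^*_c(Z)$, where $Z=\widetilde\cN\times_\cN\widetilde\cN$. Up to shift and twist, the dual of this space is the $W$-bimodule $\operatorname{Ext}^*(\pi_*\Ql,\pi_*\Ql)$. The variety $Z$ is stratified by $|W|$ affine space bundles over $\cB$, each of dimension $2\dim\cB$. So this Ext algebra is a free $H^*(\cB)$-module with basis $W$. Its $G$-equivariant version is likewise free over $S=H_G^*(\cB)$, and acts on $H_G^*(\widetilde\cN)=S$. Here $W$ acts in the usual way, as one sees by restricting to the regular semisimple set. The elements of $W$ act by $S$-linearly independent operators, so the action is faithful. Hence the two algebras are $S\rtimes W$ and $H^*(\cB)\rtimes W$. Taking traces on the latter gives \eqref{eq:orth}.

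The first fact gives the $T_\chi$, and they are triangular because $X_\chi$ is supported on $\overline\cO_\chi$. By \eqref{eq:orth}, $\sum_x\TSp(x)\otimes\TSp(x)$ is a nonzero multiple of the tensor inverse to $\langle\ ,\ \rangle_{1/q}$. In the basis $(T_\chi)$ it is block diagonal with respect to the orbits. Hence so is the Gram matrix of the $T_\chi$, which gives the last assertion.
\end{proof}

\begin{lem}\label{lem:a}
If $\chi$ has symbol $\Lambda$, then $d_\chi=\ba(\Lambda)$.
\end{lem}
\begin{proof}
Let $b_\chi$ be the least $i$ such that $\chi$ occurs in $H^{2i}(\cB)$. The stalk of $\pi_*\Ql$ at the closed orbit shows that $b_\chi\geq d_\chi$, with equality if $\cL_\chi$ is trivial. So $d_\chi$ is the minimum of $b$ over the characters of the orbit.

For $W_n$ we have $b_{(\mu;\nu)}=\sum_k(k-1)\alpha_k$, where $\alpha=(\mu_1,\nu_1,\mu_2,\dots)$. In type $D$ one takes the smaller of $b_{(\mu;\nu)}$ and $b_{(\nu;\mu)}$ \cite[Chapter 5]{GP}. Since $0\leq s\leq r$, the rearrangement inequality gives $b\geq\ba$, with equality when $\Lambda_1^+\geq\Lambda_1^-\geq\Lambda_2^+\geq\cdots$. Every similarity class contains such a symbol: the sorted entries satisfy $x_k-x_{k+2}\geq r$, so we may deal them alternately to the two rows.
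\end{proof}

\section{Main theorem}
\begin{thm}[Main theorem for classical Springer theories]\label{thm:geom}
Consider any Springer theory in the table, and put $t=q^{-1}$.
\begin{enumerate}
\item[(a)] In types $B$ and $C$ we have $T_{\chi_\Lambda}=H_\Lambda$. Thus for all $x\in\cN^F$ and all $k$,
\[E_k^\pm\,\TSp(x)=\sum_{\Lambda}Y_{\chi_\Lambda}(x)\sum_{M\text{ of rank }n-k}c^\pm_{\Lambda M}\,T_{\chi_M},\]
where $T_{\chi_M}$ belongs to the same theory in rank $n-k$. The restrictions to $W_k\times W_{n-k}$ and to $S_k\times W_{n-k}$ are given by Corollary \ref{cor:res}.
\item[(b)] In type $D$, the restriction of $H_{(\mu;\nu)}$ to $W$ is $T_{\chi_{(\mu;\nu)}}$ if $\mu\neq\nu$, and $T_{\chi'_\mu}+T_{\chi''_\mu}$ if $\mu=\nu$. So Corollary \ref{cor:res} gives the parabolic restrictions of these functions. Moreover $T_{\chi'_\mu}-T_{\chi''_\mu}=\sum_\lambda K_{\lambda\mu}(t^2)(\chi'_\lambda-\chi''_\lambda)$, where the $K_{\lambda\mu}$ are the Kostka--Foulkes polynomials.
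\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:T} and \ref{lem:a}, $T_\chi$ satisfies the conditions of \ref{sec:green} at $t=q^{-1}$, and these determine it. With Theorem \ref{thm:main} this proves (a). In type $D$, the restriction of $H_\Lambda$ satisfies the corresponding conditions by Frobenius reciprocity, which proves the first claim of (b).

By uniqueness, $W_n/W$ exchanges $T_{\chi'_\mu}$ and $T_{\chi''_\mu}$, so their difference lies in the span of the $\chi'_\lambda-\chi''_\lambda$. With the usual labeling, $\chi'_\lambda-\chi''_\lambda$ takes the values $\pm2^{l(\rho)}\chi^\lambda(\rho)$ on the two classes with positive cycles of lengths $2\rho_1,2\rho_2,\dots$, and vanishes elsewhere \cite[\S10.4]{GP}. So on this span our form is twice the form on class functions of $S_{n/2}$ with weight $\prod_i(1-t^{2\rho_i})$. The functions $\sum_\lambda K_{\lambda\mu}(t^2)\chi^\lambda$ are orthogonal for that form and unitriangular in dominance order \cite[III.4, III.6]{Mac}. Since $\ba(\lambda;\lambda)=|\lambda|+4\sum_i(i-1)\lambda_i$, uniqueness gives the last claim.
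\end{proof}

The differences in (b) are thus functions of type $A$, governed by the classical Pieri rule \cite[III (3.2)]{Mac}.

\part{Further remarks}

\section{Comparison with Kim's formulas}
Take $(r,s)=(2N,N)$ with $N\geq n+2$; these are limit symbols. Put $\alpha=(\mu_1,\nu_1,\mu_2,\dots)$ and $\TSp(\alpha)=q^{\ba(\Lambda)}H_\Lambda|_{t=1/q}$. This is the total Springer representation of $\operatorname{Lie}Sp_{2n}$ for $q$ even, and of the exotic nilpotent cone for $q$ odd, by results of Kato and Shoji--Sorlin; see \cite[\S13]{Kim19}.

The standard word is one single piece with no special run. Its $k$-th link corresponds to the part $\hat\lambda_k=\alpha_k+\alpha_{k+1}$ of Kim's partition $\hat\lambda$, and runs correspond to blocks of equal parts. Let $\varepsilon_1,\varepsilon_2,\dots$ be the unit vectors.

\begin{cor}\label{cor:kim}
For $a$ with $\alpha_a>0$, let $b$ be the largest index of the same parity with $\alpha_b=\alpha_a$. Then
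\[\Res^{W_n}_{W_{n-1}}\TSp(\alpha)=\sum_{a:\,\alpha_a>0}\gamma_a\,\TSp(\alpha-\varepsilon_a+\varepsilon_{a+1}-\dots-\varepsilon_b).\]
Here $\gamma_1=1$. For $a>1$, with $L$ the multiplicity of $\hat\lambda_{a-1}$ in $\hat\lambda$,
\[\gamma_a=\begin{cases}
q^{a-1}&\text{if }\hat\lambda_{a-1}>\hat\lambda_a\text{ and $L$ is odd},\\
q^{a-1}-q^{a-1-L}&\text{if }\hat\lambda_{a-1}>\hat\lambda_a\text{ and $L$ is even},\\
(q^a-q^{a-2\lfloor L/2\rfloor})/(q-1)&\text{if }\hat\lambda_{a-1}=\hat\lambda_a>\hat\lambda_{a+1},\\
0&\text{otherwise.}\end{cases}\]
\end{cor}
\begin{proof}
Let $\delta$ be admissible for one of the signs, with sum $1$. The levels of the odd links add up to $1$, and so do $\delta_1$ and the levels of the even links. Hence $\delta=\varepsilon_a-\varepsilon_{a+1}+\dots+\varepsilon_b$ for some $a\leq b$ of equal parity, and $\ba$ drops by $a-1+(b-a)/2$. The link $b$ must end its run, so $\alpha_b>\alpha_{b+2}$.

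If the letter $a$ is interior, then $b=a$. Both signs contribute, with total $(1+t)\varphi_L/(\varphi_{L-2}\varphi_2)$. Otherwise only the sign of the letter $a$ contributes. The letters $a+1,a+3,\dots,b-1$ must be interior, so $\alpha_a=\alpha_b$ and the run of the link $b$ has an odd number of links. The weight is therefore $t^{(b-a)/2}\varphi_L/\varphi_{L-1}$, the last factor being absent if $a=1$.
\end{proof}

This is \cite[Theorem 12.1]{Kim19}, which is equivalent to Theorem 7.1 of that paper by its \S13. The third line of $\gamma_a$ gives Kim's terms with denominator $q-1$. The other terms with $a$ even give the first lines of his cases 2--4, and those with $a$ odd give the remaining lines.

\section{Examples}
For limit symbols and $(\mu;\nu)=(1^2;1)$ we have $\hat\lambda=(2,2,1)$. Corollary \ref{cor:kim} gives the restriction
\[\TSp(\emptyset;2)+(q+1)\TSp(1^2;\emptyset)+(q^2-1)\TSp(1;1),\]
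as in \cite[\S14]{Kim19}.

For the group $Sp_6$ in characteristic 2 we have $(r,s)=(4,2)$. The bipartitions $(1;2)$ and $(\emptyset;3)$ have the words $3^+2^-(-2)^+(-4)^-\cdots$ and $3^-2^+(-2)^+(-4)^-\cdots$, so they give two local systems on one class. We find
\[E_1^+H_{(1;2)}=H_{(\emptyset;2)},\quad E_1^-H_{(1;2)}=H_{(1;1)},\quad E_1^+H_{(\emptyset;3)}=0,\quad E_1^-H_{(\emptyset;3)}=H_{(\emptyset;2)}-tH_{(1;1)}.\]

For $\mathfrak{sp}_{16}^*$ in characteristic 2 we have $s=1$. The only finite piece of $(2^2;2^2)$ is $(3^+2^-)^{(2)}$, and cases (I) and (II) give
\begin{align*}
E_1^+H_{(2^2;2^2)}&=(1+t^2)H_{(21;2^2)}+tH_{(1^2;32)}-t^2H_{(1;3^2)},\\
E_2^+H_{(2^2;2^2)}&=H_{(1^2;2^2)}-t^2H_{(\emptyset;3^2)}.
\end{align*}

\section{Some questions}
The hypothesis $r\geq2$ holds for every Springer theory above. We used it in Lemma \ref{lem:tri}(b), in \ref{sec:reorder} and in \ref{sec:join}. We also used throughout that symbols have two rows. So the following part of \cite[Question 16.3]{Kim19} is not answered here.

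\begin{question}
Is there a rule like Theorem \ref{thm:main} for $r=1$, or for $G(e,p,n)$ with $e\geq3$?
\end{question}

For limit symbols, the operators $E_k^+$ and $E_k^-$ separately count subspaces \cite{FGT}, although $W_k\times W_{n-k}$ is not a parabolic subgroup.

\begin{question}
Do the individual coefficients $c^\pm_{\Lambda M}$ have a similar meaning in the other Springer theories?
\end{question}

\begin{thebibliography}{Kim19}
\bibitem[FGT]{FGT} Finkelberg, M., Ginzburg, V., and Travkin, R., \emph{Mirabolic affine Grassmannian and character sheaves}, Selecta Math. (N.S.) \textbf{14} (2009), 607--628.
\bibitem[GP]{GP} Geck, M. and Pfeiffer, G., \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.
\bibitem[Kim18]{Kim18} Kim, D., \emph{On the Betti numbers of Springer fibers for classical types}, arXiv:1810.01034.
\bibitem[Kim19]{Kim19} Kim, D., \emph{On total Springer representations for the symplectic Lie algebra in characteristic 2 and the exotic case}, arXiv:1909.01901.
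\bibitem[La]{La} La, R., \emph{Maximality properties of generalised Springer representations of $SO(N,\mathbb C)$}, arXiv:2208.10633.
\bibitem[LiS]{LiuSho} Liu, S. and Shoji, T., \emph{Double Kostka polynomials and Hall bimodule}, arXiv:1501.05996.
\bibitem[Lus84]{Lus84} Lusztig, G., \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.
\bibitem[Lus86]{Lus86} Lusztig, G., \emph{Character sheaves, V}, Adv. Math. \textbf{61} (1986), 103--155.
\bibitem[LuS]{LS} Lusztig, G. and Spaltenstein, N., \emph{On the generalized Springer correspondence for classical groups}, Adv. Stud. Pure Math. \textbf{6} (1985), 289--316.
\bibitem[Mac]{Mac} Macdonald, I. G., \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[OS]{OS} Orr, D. and Shimozono, M., \emph{Quiver Hall--Littlewood functions and Kostka--Shoji polynomials}, Pacific J. Math. \textbf{319} (2022).
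\bibitem[Sho01]{Sho01} Shoji, T., \emph{Green functions associated to complex reflection groups}, J. Algebra \textbf{245} (2001), 650--694.
\bibitem[Sho02]{Sho02} Shoji, T., \emph{Green functions associated to complex reflection groups, II}, J. Algebra \textbf{258} (2002), 563--598.
\bibitem[Sho04]{Sho04} Shoji, T., \emph{Green functions attached to limit symbols}, Adv. Stud. Pure Math. \textbf{40} (2004), 443--467.
\bibitem[Tam]{Tam} Tamvakis, H., \emph{Giambelli, Pieri, and tableau formulas via raising operators}, J. Reine Angew. Math. \textbf{652} (2011), 207--244.
\bibitem[Wal]{Wal} Waldspurger, J.-L., \emph{Propri\'et\'es de maximalit\'e concernant une repr\'esentation d\'efinie par Lusztig}, arXiv:1708.09178.
\bibitem[Xue]{Xue} Xue, T., \emph{Combinatorics of the Springer correspondence for classical Lie algebras and their duals in characteristic 2}, Adv. Math. \textbf{230} (2012), 229--262.
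\end{thebibliography}
\end{document}
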